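\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{\bf Optimal degree conditions for removable trees and forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a forest of order $m$ and maximum degree $\Delta\ge1$. We prove that every $k$-edge-connected graph $G$ with $\delta(G)\ge\max\{k+\Delta,m-1\}$ contains a copy $F'$ of $F$ for which $G-E(F')$ is $k$-edge-connected. This bound is best possible for every $k$ and every $F$. For $k$-connected graphs we prove the analogous statement with $(1+o(1))m$ in place of $m-1$, uniformly in $k$. The best general bound known before, in both settings, was $\max\{k+|E(F)|,m-1\}$.
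\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and $k$ is a positive integer. We write $\delta(G)$ and $\Delta(G)$ for the minimum and the maximum degree of $G$. A subgraph $D$ of a $k$-(edge-)connected graph $G$ is {\it removable} if $G-E(D)$ is still $k$-(edge-)connected. Given $k$ and a forest $F$, we look for the least minimum degree that forces a removable copy of $F$.

Hasunuma \cite{Has} conjectured that $\delta(G)\ge k+m-1$ suffices when $F$ is a tree of order $m$, and proved this for $k\le2$. The case $k=3$ was solved in \cite{LLH,YT}, and the whole conjecture by Clay and Jord\'an \cite{CJ}. Liu and Ning \cite{LN} then showed that $\delta(G)\ge\max\{k+|E(F)|,m-1\}$ suffices for every forest $F$ of order $m$, in both settings.

These bounds are attained by stars. For a general forest of order $m$ and maximum degree $\Delta\ge1$, the natural lower bound is
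\[
p=\max\{k+\Delta,\ m-1\}.
\]
Indeed, $K_p$ is $k$-connected and has minimum degree $p-1$. Either it is too small to contain $F$, or deleting the edges of any copy of $F$ leaves a vertex of degree $k-1$. For trees and $k\le2$, degree conditions of this form go back to \cite{Has}. For matchings in $k$-connected graphs, Chu \cite{Chu} proved that $p$ is sufficient.

Our first main result shows that $p$ is the exact answer for edge-connectivity.

\begin{theorem}\label{thm:edge}
Let $G$ be a $k$-edge-connected graph, and let $F$ be a forest of order $m$ and maximum degree $\Delta\ge1$. If $\delta(G)\ge\max\{k+\Delta,m-1\}$, then $G$ contains a copy $F'$ of $F$ such that $G-E(F')$ is $k$-edge-connected.
\end{theorem}

For vertex-connectivity we obtain the first term of $p$ exactly and the second term asymptotically. In view of Chu's theorem we only consider $\Delta\ge2$, so that $m\ge3$. Logarithms are natural unless a base is shown.

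\begin{theorem}\label{thm:vertex}
There is an absolute constant $C$ with the following property. Let $G$ be a $k$-connected graph, and let $F$ be a forest of order $m$ and maximum degree $\Delta\ge2$. If
\[
\delta(G)\ge\max\Big\{k+\Delta,\ m+C\,\frac{m\log\log m}{\log m}\Big\},
\]
then $G$ contains a copy $F'$ of $F$ such that $G-E(F')$ is $k$-connected.
\end{theorem}

Thus the answer for vertex-connectivity is exactly $k+\Delta$ as soon as $k+\Delta$ is at least the second term, and it is $(1+o(1))p$ as $m\to\infty$, uniformly in $k$ and $F$. For example, let $F$ be the path of order $k\ge3$. The bound of \cite{CJ,LN} is $2k-1$. Theorem~\ref{thm:edge} gives $k+2$ and Theorem~\ref{thm:vertex} gives $(1+o(1))k$.

We also have two bounds with explicit constants.

\begin{theorem}\label{thm:explicit}
Let $G$ be a $k$-connected graph, and let $F$ be a forest of order $m$ and maximum degree $\Delta\ge2$. Suppose that\\
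(a) $\delta(G)\ge\max\{k+\Delta,2(m+\Delta-2)\}$, or\\
(b) $G$ is $(k+1)$-connected and $\delta(G)\ge\max\{k+\Delta,m\}$.\\
Then $G$ contains a copy $F'$ of $F$ such that $G-E(F')$ is $k$-connected.
\end{theorem}

Our main tools are the counting argument behind the recent proof of the Erd\H{o}s--S\'os conjecture and Mader's lemma on essential edges. They are presented in Section~\ref{sec:tools}. Theorem~\ref{thm:edge} is proved in Section~\ref{sec:edge}, and Theorems~\ref{thm:vertex} and~\ref{thm:explicit} in Section~\ref{sec:vertex}. We do not prove that $p$ itself suffices for vertex-connectivity. This question is discussed in Section~\ref{sec:conc}.

\section{Rooted trees and essential edges}\label{sec:tools}

We first note that forests can be completed to trees.

\begin{lemma}\label{lem:extend}
Let $s\ge3$. Every forest $F$ of order at most $s$ is a subgraph of a tree of order $s$ and maximum degree $\max\{\Delta(F),2\}$.
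\end{lemma}

\begin{proof}
Add isolated vertices until the order is $s$. Then repeatedly join two components by an edge whose ends have degree at most one.
\end{proof}

The Erd\H{o}s--S\'os theorem says that a graph of average degree greater than $s-2$ contains every tree of order $s\ge2$. Its proof was found by GPT-6 Astra; see Riordan and Scott \cite{RS} and Wood \cite{Wood}. We need the following consequence of that proof, which contains the theorem. The argument is the one from these sources, and we repeat it for completeness.

\begin{lemma}\label{lem:ES}
Let $K$ be a graph on $a$ vertices, let $T$ be a rooted tree of order $s\ge2$, and let $h\ge1$. Suppose that the root of every copy of $T$ in $K$ has at most $h-1$ neighbours outside that copy. Then at least $(2|E(K)|-(s-2)a)/h$ vertices of $K$ are roots of copies of $T$.
\end{lemma}

\begin{proof}
A {\it state} is a pair $(\pi,i)$, where $\pi=(v_1,\dots,v_a)$ is an ordering of $V(K)$ and $v_1v_i\in E(K)$. There are $2|E(K)|(a-1)!$ states. A state is {\it $T$-good} if $K[\{v_1,\dots,v_i\}]$ contains a copy of $T$ rooted at $v_1$. It is {\it $T$-late} if $(\pi,j)$ is a $T$-good state for some $j<i$. At most $a!$ states are $T$-good but not $T$-late. Let $b(T)$ be the number of states that are not $T$-good. We show by induction that $b(T)\le(s-2)a!$. This is clear for $s=2$, so let $s\ge3$.

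Suppose that the root is a leaf. Delete it and root the remaining tree $T_1$ at its neighbour. Reversing $v_1,\dots,v_i$ maps the $T_1$-late states injectively to $T$-good states. Hence $b(T)\le b(T_1)+a!$.

Otherwise $T$ is the union of two smaller rooted trees $T_1,T_2$ that share only the root. Let $(\pi,i)$ be $T_1$-late but not $T$-good, and let $j$ be least such that $(\pi,j)$ is a $T_1$-good state. Write $\pi=(v_1,P,Q,R)$ with $P=(v_2,\dots,v_j)$ and $Q=(v_{j+1},\dots,v_i)$. The state $((v_1,Q,P,R),1+|Q|)$ is not $T_2$-good. It determines $Q$, and then also $P$, by the minimality of $j$. Hence $b(T)\le b(T_1)+a!+b(T_2)$. In both cases the claimed bound follows.

So at least $(2|E(K)|-(s-2)a)(a-1)!$ states are $T$-good. An ordering has at most $h$ such states, and it has none unless its first vertex is the root of a copy of $T$. The lemma follows.
\end{proof}

Now let $H=(V,E)$ be $k$-connected. An edge is {\it essential} if its deletion destroys $k$-connectivity. A {\it $(u,v)$-separation} is a partition $(A,S,B)$ of $V$ such that $|S|<k$, $u\in A$, $v\in B$, and $uv$ is the only edge between $A$ and $B$. We call $B$ its {\it far side}. An edge $uv$ is essential if and only if a $(u,v)$-separation exists. The next lemma is due to Mader \cite{Mad}.

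\begin{lemma}\label{lem:mader}
Let $d_H(u)>k$, and let $(A_i,S_i,B_i)$ be a $(u,v_i)$-separation for $i=1,2$, where $v_1\ne v_2$. Then $B_1\cap B_2=\emptyset$ and $|B_2|<|A_1|$.
\end{lemma}

\begin{proof}
Put $C_A=(S_1\cap A_2)\cup(S_1\cap S_2)\cup(A_1\cap S_2)$, and define $C_B$ in the same way with $B_i$ in place of $A_i$. Then $|C_A|+|C_B|\le2k-2$. The set $C_A+u$ separates $(A_1\cap A_2)-u$ from $v_1$. So $|C_A|\le k-2$ would imply $A_1\cap A_2=\{u\}$ and $d_H(u)\le|C_A|+2\le k$. Hence $|C_A|\ge k-1$ and $|C_B|\le k-1$.

Since $v_1\notin B_2$ and $v_2\notin B_1$, the set $C_B$ separates $B_1\cap B_2$ from $u$. Thus $B_1\cap B_2=\emptyset$. Finally, $|C_A|\ge|S_1|$ gives $|A_1\cap S_2|\ge|S_1\cap B_2|$, and therefore $|B_2|\le|A_1\cap B_2|+|A_1\cap S_2|<|A_1|$.
\end{proof}

We say that $u$ {\it owns} the edge $uv$ if some $(u,v)$-separation has $|A|\le|B|$. Let $\omega(H)$ be the number of vertices that own an edge.

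\begin{lemma}\label{lem:own}
(a) At most $|V|$ essential edges of $H$ have both ends of degree greater than $k$.\\
(b) Let $H'$ be a $k$-connected spanning subgraph of $H$. Suppose that $y$ edges are essential in $H'$ but not in $H$, and have both ends of degree greater than $k$ in $H'$. Then $\omega(H')\ge\omega(H)+y$.
\end{lemma}

\begin{proof}
Every essential edge has an owner. A vertex of degree greater than $k$ owns at most one edge, since otherwise Lemma~\ref{lem:mader} gives $|B_2|<|A_1|\le|B_1|<|A_2|\le|B_2|$. This proves (a). If $u$ owns an edge in $H$, then this edge belongs to $H'$ and $u$ owns it in $H'$ too. Hence the $y$ edges in (b) have distinct owners in $H'$, and none of these owns an edge in $H$.
\end{proof}

The last lemma of this section allows us to grow a removable tree one edge at a time.

\begin{lemma}\label{lem:block}
Let $D$ be a removable subgraph of $H$, and let $t\in V(D)$ have degree greater than $k$ in $H'=H-E(D)$. There are at most $|V(D)|-1+d_D(t)$ edges $tv$ of $H$ such that $v\in V(D)$, or $tv$ is essential in $H'$ but not in $H$.
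\end{lemma}

\begin{proof}
To each such edge $tv$ outside $D$ we assign a vertex of $D-t$. If $v\in V(D)$, we assign $v$. Otherwise take a $(t,v)$-separation $(A,S,B)$ of $H'$. As $tv$ is not essential in $H$, some edge of $D$ joins $A$ to $B$, and we assign its end $w\in B$. Since $w\ne v$, the vertex $w$ is not adjacent to $t$ in $H'$. The far sides are pairwise disjoint by Lemma~\ref{lem:mader}, so the assignment is injective.
\end{proof}

\section{Removable forests in $k$-edge-connected graphs}\label{sec:edge}

We prove the following strengthening of Theorem~\ref{thm:edge}, which makes no connectivity assumption.

\begin{theorem}\label{thm:local}
Let $G=(V,E)$ have minimum degree $\delta$, and let $F$ be a forest of order at most $\delta+1$ and maximum degree $\Delta$, where $1\le\Delta<\delta$. Then $G$ contains a copy $F'$ of $F$ such that every edge cut meeting $E(F')$ has at least $\delta-\Delta$ edges outside $E(F')$.
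\end{theorem}

If $\delta=2$, then $F$ has a single edge, and any edge of a cycle will do. So let $\delta\ge3$ in the rest of this section. By Lemma~\ref{lem:extend}, $F$ lies in a tree $T$ of order $\delta+1$ and maximum degree $\Delta_T=\max\{\Delta,2\}$. Put $\tau=2\delta-\Delta_T-1$. We have $|E(F)|\le\delta$, and $|E(F)|\le\delta-1$ if $\Delta=1$. Hence
\begin{equation}\label{eq:tau}
\delta\le\tau\le2\delta-3\qquad\text{and}\qquad\tau+1-|E(F)|\ge\delta-\Delta.
\end{equation}

Let $d(X)$ be the number of edges leaving $X\subseteq V$. We shall use the standard inequalities
\begin{align}
d(X)+d(Y)&\ge d(X\cap Y)+d(X\cup Y),\label{eq:sub}\\
d(X)+d(Y)&\ge d(X-Y)+d(Y-X),\label{eq:pos}\\
d(X)&\ge|X|(\delta+1-|X|).\label{eq:size}
\end{align}
A set $X$ {\it splits} $Y$ if $Y\cap X$ and $Y-X$ are nonempty. It splits $Y$ {\it properly} if both have at least two vertices. We call a set $Y\subseteq V$
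\begin{itemize}
\item {\it light} if $|Y|\ge2$ and $d(Y)\le\tau$;
\item {\it solid} if no set $X$ with $d(X)\le\tau$ splits $Y$ properly;
\item {\it closed} if $\min\{d(Y\cap X),d(Y-X)\}\le d(X)$ for every $X\subseteq V$.
\end{itemize}
By \eqref{eq:tau} and \eqref{eq:size}, light sets have at least $\delta$ vertices.

Liu and Ning \cite{LN} use a Gomory--Hu tree \cite{GH} to find a set that is not split by cuts of size less than $\delta$, and embed the forest there by the Erd\H{o}s--S\'os theorem. Lemma~\ref{lem:Y} below is a variant of this step. We must also control cuts of size up to almost $2\delta$. This leads to a smaller, solid set, which may be too small to contain $T$.

\begin{lemma}\label{lem:test}
Let $U$ be closed and suppose that $C\subseteq U$ is not closed. Then there is a nonempty set $Z\subseteq U-C$ with $d(Z)<d(C)$ and $d(C\cup Z)<d(C)$.
\end{lemma}

\begin{proof}
Choose $X$ with $d(C\cap X)>d(X)$ and $d(C-X)>d(X)$. As $U$ is closed, we may replace $X$ by $U\cap X$ or $U-X$, and so assume $X\subseteq U$. Let $Z=X-C$. The two inequalities follow from \eqref{eq:pos} and \eqref{eq:sub}, and the second one shows that $Z\ne\emptyset$.
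\end{proof}

Fix an inclusion-minimal closed set $Y$ with $|Y|>\delta$ and $d(Y)\le\delta$. It exists because $V$ has these properties. A set $C\subseteq Y$ with $|C|=d(C)=\delta$ is called {\it exceptional}. Exactly one edge leaves such a set at each of its vertices.

\begin{lemma}\label{lem:Y}
Exceptional sets are closed. Every set $X$ that splits $Y$ has $d(X)\ge\delta$. If $X$ splits $Y$ properly and there is no exceptional set, then $d(X)\ge\delta+1$.
\end{lemma}

\begin{proof}
Let $C$ minimize $d(C)$ among the nonempty proper subsets of $Y$. By Lemma~\ref{lem:test}, $C$ is closed. If $d(C)\le\delta$, then $|C|\le\delta$ by the choice of $Y$, and \eqref{eq:size} gives $d(C)=\delta$ and $|C|\in\{1,\delta\}$. Thus every nonempty proper subset $C$ of $Y$ has $d(C)\ge\delta$, and in the case of equality it is closed and is a singleton or exceptional. Since $Y$ is closed, the lemma follows.
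\end{proof}

For $C\subseteq Y$ let $f(C)$ be the number of edges from $C$ to $V-Y$, and write $f(v)=f(\{v\})$. Since $d(Y-C)=d(C)+d(Y)-2f(C)$, we have
\begin{equation}\label{eq:half}
f(C)\le\delta/2\quad\text{whenever}\quad d(Y-C)\ge d(C).
\end{equation}

\begin{lemma}\label{lem:A}
Suppose that $Y$ is not solid. Then there is a solid light set $A\subseteq Y$ with $f(A)\le\delta/2$ that has no light proper subset. If an exceptional set exists, then $A$ can be chosen exceptional.
\end{lemma}

\begin{proof}
An exceptional set $A$ is light and has no light proper subset. Being closed, it is therefore solid. Moreover, $f(A)\le\delta/2$ by Lemma~\ref{lem:Y} and \eqref{eq:half}. This proves the last assertion. For the first one we need two claims about a closed light set $U$.

\begin{claim}\label{cl:two}
If $U$ contains two disjoint light sets, then it has a closed light proper subset $C$ with $d(U-C)\ge d(C)$.
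\end{claim}

\begin{proof}
Among the light sets $C\subseteq U$ for which $U-C$ contains a light set $B$, choose one with $d(C)$ minimum. Then $d(U-C)\ge d(C)$, since otherwise $U-C$ is a better choice. Suppose that $C$ is not closed, and take $Z$ from Lemma~\ref{lem:test}. If $|Z|\ge2$, then $Z$ is a better choice. If $Z=\{z\}$, then $d(C+z)<d(C)$, so more than half of the edges at $z$ go to $C$. Hence $d(B-z)\le d(B)$. Also $|B-z|\ge\delta-1\ge2$. Thus $B-z$ is light, and $C+z$ is a better choice.
\end{proof}

\begin{claim}\label{cl:one}
If $U$ does not contain two disjoint light sets, then a light set $A\subseteq U$ of minimum size is solid.
\end{claim}

\begin{proof}
Suppose that $X$ splits $A$ properly and $d(X)\le\tau$. As $U$ is closed, we may assume $X\subseteq U$. Then $X$ is light, so $|X|\ge|A|$ and $|X-A|\ge|A-X|\ge2$. The set $A-X$ is not light, so $d(A-X)>\tau\ge d(A)$. Now \eqref{eq:pos} gives $d(X-A)<d(X)$. Thus $A$ and $X-A$ are disjoint light sets, a contradiction.
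\end{proof}

If $Y$ contains two disjoint light sets, let $C$ be given by Claim~\ref{cl:two} for $U=Y$. Then $f(C)\le\delta/2$ by \eqref{eq:half}. Now let $U$ be an inclusion-minimal closed light subset of $C$. By Claim~\ref{cl:two} it does not contain two disjoint light sets, so Claim~\ref{cl:one} provides the required set $A$.

Otherwise let $A$ be given by Claim~\ref{cl:one} for $U=Y$. Since $Y$ is closed but not solid, some light subset of $Y$ misses at least two vertices of $Y$. Hence $|Y-A|\ge2$. As $Y-A$ is not light, $d(Y-A)>\tau\ge d(A)$, and \eqref{eq:half} applies.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $A$ be as in Lemma~\ref{lem:A}. Then $G[Y]$ contains a copy of $T$ whose vertices all lie in $A$, except for at most two leaves with a common neighbour in $A$.
\end{lemma}

\begin{proof}
Suppose not. Let $K=G[A]$ and $a=|A|$. Then $a\ge\delta$ and $2|E(K)|\ge\delta a-\tau$. For each $v\in A$ the set $A-v$ is not light, so
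\begin{equation}\label{eq:margin}
d(A-v)>d(A),\qquad\text{and hence}\qquad d_K(v)>\delta/2.
\end{equation}
The end of a longest path in $T$ shows that some vertex $t$ of $T$ is adjacent to two leaves, or has degree two and is adjacent to a leaf. In the first case delete two leaves at $t$, and in the second case delete one. Root the resulting tree $T_1$ at $t$. Call $u\in A$ a {\it root} if $K$ contains a copy of $T_1$ rooted at $u$.

In the first case $T_1$ has order $\delta-1$. The root $u$ of a copy of $T_1$ in $K$ has at most one neighbour in $Y$ outside the copy. Thus $u$ has at most $\delta-1$ neighbours in $Y$, and $f(u)\ge1$. So there are at most $\delta/2$ roots. Lemma~\ref{lem:ES} with $h=2$ gives $\delta\ge3a-\tau\ge\delta+3$, a contradiction.

In the second case $T_1$ has order $\delta$. A copy of $T_1$ in $K$ contains every neighbour in $Y$ of its root. Again every root $u$ has $f(u)\ge1$. By Lemma~\ref{lem:ES} with $h=1$ there are at least $2a-\tau\ge\Delta_T+1$ roots. Choose a root $u$ for which $g=f(u)$ is minimum. Then at most $\delta/2-(\Delta_T+1)(g-1)$ vertices $v\in A$ have $f(v)>0$.

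Let $T_1'$ be a copy of $T_1$ in $K$ rooted at $u$, and let $z$ be the unique neighbour of $u$ in $T_1'$. Let $M$ be the set of vertices of $T_1'-u$ not adjacent to $u$ in $G$. Since $u$ has at least $\delta-g$ neighbours in $T_1'$, we have $|M|\le g-1$. So at most $\Delta_T(g-1)$ vertices have a $T_1'$-neighbour in $M$. By \eqref{eq:margin}, $z$ has a neighbour $w\in A$ with $f(w)=0$ and with no $T_1'$-neighbour in $M$.

If $w\notin V(T_1')$, replace $u$ by $w$. Otherwise exchange the roles of $u$ and $w$. This is possible because $w$ is adjacent to $z$ and $u$ is adjacent to all $T_1'$-neighbours of $w$. In both cases $w$ is a root with $f(w)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $Y$ is solid, put $A=Y$. Then $G[A]$ has average degree at least $\delta-\delta/|Y|>\delta-1$, so it contains a copy $T'$ of $T$ by Lemma~\ref{lem:ES}. Otherwise take $A$ from Lemma~\ref{lem:A}, exceptional if possible, and $T'$ from Lemma~\ref{lem:embed}. Let $F'\subseteq T'$ be the copy of $F$.

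Suppose that an edge of $F'$ leaves $X\subseteq V$. We may assume $|A\cap X|\le|A-X|$. If $|A\cap X|\ge2$, then $d(X)\ge\tau+1$ since $A$ is solid, and we are done by \eqref{eq:tau}.

So let $|A\cap X|\le1$, and let $r\le2$ be the number of vertices of $T'$ in $X-A$. Since $X$ splits $Y$, we have $d(X)\ge\delta$. If $r=0$ or $A\cap X=\emptyset$, then the edges of $F'$ leaving $X$ have a common end. Thus there are at most $\Delta$ of them, as required.

It remains to consider $A\cap X=\{w\}$ and $r\ge1$. At most $\Delta+r$ edges of $F'$ leave $X$. By \eqref{eq:pos} and \eqref{eq:margin},
\[
d(X)\ge d(X-A)+d(A-w)-d(A)\ge d(X-A)+1.
\]
The set $X-A$ splits $Y$. If $r=2$, then it splits $Y$ properly. Moreover, two edges then leave $A$ at the same vertex, so $A$ is not exceptional and no exceptional set exists. Hence Lemma~\ref{lem:Y} gives $d(X-A)\ge\delta+r-1$ for both values of $r$. Therefore $d(X)\ge\delta+r$, which completes the proof.
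\end{proof}

\section{Removable forests in $k$-connected graphs}\label{sec:vertex}

In this section $G=(V,E)$ is $k$-connected, $n=|V|$, and $\delta=\delta(G)\ge k+\Delta$. By Lemma~\ref{lem:extend} we may assume that the forest is a tree $T$ of order $m$ and maximum degree $\Delta\ge2$. We root $T$ and embed its vertices one by one, parents first, keeping the current subtree $D$ removable. The image of the parent of the next vertex is denoted by $t$. Note that $d_D(t)\le\Delta-1$, so $t$ has more than $k$ edges outside $D$.

We shall use the fact that for $c>0$, a nonempty graph with at least $c$ times as many edges as vertices has a subgraph of minimum degree greater than $c$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
(a) By Lemma~\ref{lem:own}(a), at least $(m+\Delta-3)n$ edges of $G$ are not essential. They contain a subgraph $K$ of minimum degree at least $m+\Delta-2$. We embed $T$ in $K$. In each step Lemma~\ref{lem:block} excludes at most $(m-2)+(\Delta-1)$ edges of $K$ at $t$, and any other edge of $K$ at $t$ extends $D$.

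(b) Embed $T$ in breadth-first order, so that the children of $t$ already in $D$ are leaves of $D$. Suppose that $v\notin V(D)$ and that $(A,S,B)$ is a $(t,v)$-separation of $G-E(D)$. Then $A\ne\{t\}$, since $t$ has more than $k$ edges outside $D$. If every vertex of $D$ in $B$ were a child of $t$, then $S+t$ would separate $G$. As $G$ is $(k+1)$-connected, $B$ contains a vertex $w$ of $D$ that is not a child of $t$. Assign $w$ to the edge $tv$, and assign $v$ to each edge $tv$ with $v\in V(D)$. As in the proof of Lemma~\ref{lem:block}, no vertex is assigned twice, except possibly the parent of $t$. Hence at most $|V(D)|\le m-1$ edges at $t$ fail to extend $D$.
\end{proof}

Theorem~\ref{thm:vertex} will follow from the next statement.

\begin{theorem}\label{thm:q}
Let $q\ge13$ be an integer and $\gamma=1/q$. If $\delta\ge\max\{k+\Delta,\,10q^2(5q^4)^q\}$ and $m\le(1-12\gamma)\delta$, then $G$ contains a removable copy of $T$.
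\end{theorem}

We assume these hypotheses until Theorem~\ref{thm:q} is proved. They imply $\gamma\delta\ge4q$ and $\gamma\delta\ge\log_2m$. The first step is to discard $O(q^2n)$ edges so that deleting a forest from the remaining ones creates few essential edges.

\begin{lemma}\label{lem:prep}
There are spanning subgraphs $R\subseteq H\subseteq G$ such that $H$ is $k$-connected, $|E-E(R)|\le10q^2n$, and every edge of $R$ is non-essential in $H$ and has both ends of degree at least $\delta$ in $H$. Moreover, the following hold for every forest $D\subseteq R$ with at most $\delta$ edges that is removable in $H$.\\
(a) If $\Delta\le\gamma\delta$, then at most $\gamma^2\delta^2/2$ edges of $R$ disjoint from $V(D)$ are essential in $H-E(D)$.\\
(b) If $\Delta>\gamma\delta$, then each vertex of degree greater than $k$ in $H-E(D)$ is incident with at most $\gamma\delta$ edges of $R$ that are essential in $H-E(D)$.
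\end{lemma}

\begin{proof}
First let $\Delta\le\gamma\delta$, and put $L=\gamma^2\delta/2$. Choose a $k$-connected spanning subgraph $H$ that maximizes $\omega(H)-L\,|E-E(H)|$. Comparison with $G$ shows that $x=|E-E(H)|$ is at most $n/L=2q^2n/\delta$. At most $2x$ vertices have degree less than $\delta$ in $H$. Obtain $R$ from $H$ by deleting all edges at these vertices and all essential edges. By Lemma~\ref{lem:own}(a),
\[
|E-E(R)|\le x+2x\delta+n\le10q^2n.
\]
If $y$ edges are as in (a), then $\omega(H-E(D))\ge\omega(H)+y$ by Lemma~\ref{lem:own}(b). The choice of $H$ gives $y\le L\,|E(D)|\le\gamma^2\delta^2/2$.

Next let $\Delta>\gamma\delta$, and put $H=G$. A {\it thin cut} is a set of at most $2q$ edges that consists of all edges between $A$ and $B$, for some partition $(A,S,B)$ of $V$ with $|S|<k$ and $A,B\ne\emptyset$. Choose a maximal family of pairwise disjoint thin cuts whose union $P$ satisfies $d_P(v)<d_G(v)-k$ for all $v\in V$. Let $P'\subseteq P$ be maximal such that $G-P'$ is $k$-connected. Each member of the family has an edge outside $P'$. This edge is essential in $G-P'$, and all degrees in $G-P'$ exceed $k$. By Lemma~\ref{lem:own}(a) the family has at most $n$ members, so $|P|\le2qn$.

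Let $Z$ be the set of vertices $v$ with $d_P(v)\ge d_G(v)-k-2q$. By maximality, every thin cut meets $P$ or contains an edge incident with $Z$. Since $k<(1-\gamma)\delta$ and $2q\le\gamma\delta/2$, each $v\in Z$ has $d_P(v)\ge\gamma d_G(v)/2$. Hence at most $4q|P|\le8q^2n$ edges are incident with $Z$. Obtain $R$ from $G$ by deleting these edges and $P$. Then $|E-E(R)|\le10q^2n$ and $R$ contains no thin cut. In particular, it contains no essential edge.

Suppose that $uv\in E(R)$ and that $(A,S,B)$ is a $(u,v)$-separation of $G-E(D)$. All edges of $G$ between $A$ and $B$ lie in $E(D)+uv\subseteq E(R)$, so there are more than $2q$ of them. Thus at least $2q$ edges of $D$ have an end in $B$. For a fixed vertex $u$ as in (b), the far sides are pairwise disjoint by Lemma~\ref{lem:mader}. So there are at most $2\delta/(2q)=\gamma\delta$ such edges $uv$.
\end{proof}

The graph $R$ may have vertices of small degree, and it need not have a subgraph of minimum degree close to $\delta$. We therefore embed $T$ in two parts. The first part is placed where it hardly obstructs the vertices of small degree, so that these vertices can still be used for the second part.

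\begin{proof}[Proof of Theorem~\ref{thm:q}]
Let $H$ and $R$ be given by Lemma~\ref{lem:prep}. Order $V(T)$ by depth-first search, visiting the children of each vertex in nondecreasing order of the size of their subtrees. In any initial segment, at most $1+\log_2m$ vertices have a child outside the segment. Indeed, these vertices lie on the path from the root to the last vertex of the segment, and the size of the subtree is at least halved whenever the path leaves one of them.

A {\it partial copy} is a copy $D\subseteq R$ of the subtree induced by an initial segment such that $D$ is removable in $H$. We only use vertices that are not isolated in $R$, so the vertex $t$ has degree greater than $k$ in $H-E(D)$. An edge $tv$ of $R$ is {\it available} if $v\notin V(D)$ and $tv$ is not essential in $H-E(D)$. Every available edge extends the partial copy. By Lemma~\ref{lem:block} if $\Delta\le\gamma\delta$, and by Lemma~\ref{lem:prep}(b) otherwise,
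\begin{equation}\label{eq:avail}
\text{at most $|V(D)|+\gamma\delta$ edges of $R$ at $t$ are unavailable.}
\end{equation}
So for $s\le m$, every subgraph of $R$ of minimum degree greater than $s+\gamma\delta$ contains a partial copy of order $s$.

For $0\le i\le q-10$ let $X_i$ be the set of vertices removed from $R$ when vertices of degree less than $i\gamma\delta$ are deleted as long as possible. Then $X_0=\emptyset$, the sets $X_i$ are nested, and at most $i\gamma\delta|X_i|$ edges of $R$ meet $X_i$. If $X_{q-10}\ne V$, then $R-X_{q-10}$ has minimum degree at least $(1-10\gamma)\delta>m+\gamma\delta$, and we are done. So let $X_{q-10}=V$.

Put $x_i=|X_i|+10q^2n/\delta$. Then $x_{q-10}/x_0>\delta/(10q^2)\ge(5q^4)^q$. Hence there is $j\le q-11$ with $x_{j+1}\ge5q^4x_j$. Put $\rho=j\gamma\delta$, and let $K$ be the spanning subgraph of $R$ obtained by deleting the edges that meet $X_j$. Every non-isolated vertex of $K$ has degree at least $\rho$ in $K$, and
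\[
|E-E(K)|\le10q^2n+\delta|X_j|=\delta x_j.
\]
Let $Y$ be the set of vertices of degree less than $(1-\gamma)\delta$ in $K$. Let $X$ be the set of vertices of $X_{j+1}-Y$ that have at most $\gamma^2\delta$ neighbours in $Y$ in the graph $K$.

\begin{claim}\label{cl:dense}
$K[X]$ has a subgraph of minimum degree at least $\delta-\rho-3\gamma\delta$.
\end{claim}

\begin{proof}
Each vertex of $Y$ is incident with more than $\gamma\delta$ edges of $E-E(K)$, so $|Y|\le2qx_j$. At most $\delta|Y|$ edges of $K$ meet $Y$, so at most $q^2|Y|$ vertices have more than $\gamma^2\delta$ neighbours in $Y$ in $K$. Therefore
\[
|X|\ge x_{j+1}-x_j-2q(1+q^2)x_j\ge x_{j+1}-5q^3x_j\ge(1-\gamma)x_{j+1}.
\]
The degrees in $K$ of the vertices of $X$ sum to at least $(1-\gamma)\delta|X|$, while at most $(\rho+\gamma\delta)x_{j+1}$ edges of $K$ meet $X$. The difference of these quantities bounds $|E(K[X])|$ from below, so
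\[
|E(K[X])|\ge\big((1-\gamma)^2\delta-\rho-\gamma\delta\big)x_{j+1}\ge(\delta-\rho-3\gamma\delta)|X|.
\]
Since $\rho\le(1-11\gamma)\delta$, the last coefficient is positive, and the claim follows.
\end{proof}

By Claim~\ref{cl:dense}, $K[X]$ contains a partial copy $D_1$ of order $m_1=\min\{m,\lfloor\delta-\rho-5\gamma\delta\rfloor\}$. We may assume $m_1<m$. Then
\begin{equation}\label{eq:rest}
m-m_1\le\rho-7\gamma\delta+1.
\end{equation}
Put $W=V(D_1)$ and $H_1=H-E(D_1)$. Let $Z_1$ be the set of vertices of $Y$ with more than $\gamma\delta$ neighbours in $W$ in the graph $K$. Since $W\subseteq X$, we have $|Z_1|\le m_1\gamma^2\delta/(\gamma\delta)\le\gamma\delta$. If $\Delta>\gamma\delta$, let $Z_2=\emptyset$. Otherwise let $Z_2$ be the set of vertices incident with more than $\gamma\delta$ edges of $R$ that are disjoint from $W$ and essential in $H_1$. By Lemma~\ref{lem:prep}(a), $|Z_2|\le\gamma\delta$.

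We extend $D_1$ by available edges of $K$ whose new end is not in $Z_1\cup Z_2$. It suffices to show that for each current partial copy $D$, more than $2\gamma\delta$ edges of $K$ at $t$ are available. If $t\notin Y$, this follows from \eqref{eq:avail}, because $(1-\gamma)\delta-m-\gamma\delta\ge10\gamma\delta$.

Suppose that $t\in Y$. Then $t\notin W$, so $t$ was added during the extension. Hence $t\notin Z_1\cup Z_2$ and $d_K(t)\ge\rho$. At most $\gamma\delta$ edges of $K$ join $t$ to $W$. We count the unavailable edges among the other edges of $K$ at $t$.

If $\Delta>\gamma\delta$, there are at most $m-m_1+\gamma\delta$ of them by Lemma~\ref{lem:prep}(b). If $\Delta\le\gamma\delta$, then at most $\gamma\delta$ of them are essential in $H_1$, since $t\notin Z_2$. To count the rest, apply Lemma~\ref{lem:block} to $H_1$ and the forest formed by the edges of $E(D)-E(D_1)$. By our ordering of $V(T)$, this forest has at most $m-m_1+1+\log_2m$ vertices. So the lemma gives the bound $m-m_1+\log_2m+\Delta\le m-m_1+2\gamma\delta$.

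In both cases at most $m-m_1+4\gamma\delta$ edges of $K$ at $t$ are unavailable. By \eqref{eq:rest}, at least $3\gamma\delta-1>2\gamma\delta$ are available. Thus we obtain a copy of $T$ that is removable in $H$, and hence in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $q=\lfloor\log m/(5\log\log m)\rfloor$. There is an absolute constant $m_0$ such that for $m\ge m_0$ we have $q\ge24$ and
\[
10q^2(5q^4)^q\le q^{5q}\le m.
\]
For such $m$, Theorem~\ref{thm:q} applies whenever $\delta\ge\max\{k+\Delta,(1+24/q)m\}$. This is guaranteed by a sufficiently large $C$. For $3\le m<m_0$ we use Theorem~\ref{thm:explicit}(a), increasing $C$ if necessary.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Let $\lambda_G(u,v)$ be the maximum number of edge-disjoint $u$-$v$ paths in $G$. By Menger's theorem, the copy $F'$ in Theorem~\ref{thm:local} satisfies
\[
\lambda_{G-E(F')}(u,v)\ge\min\{\lambda_G(u,v),\ \delta(G)-\Delta\}
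\]
for all distinct $u,v\in V$. So the optimal bound also holds for the local edge-connectivity certificates considered in \cite{CJ}.

We expect that the error term in Theorem~\ref{thm:vertex} is unnecessary.

\begin{conjecture}\label{conj}
Let $F$ be a forest of order $m$ and maximum degree $\Delta\ge1$. Every $k$-connected graph $G$ with $\delta(G)\ge\max\{k+\Delta,m-1\}$ contains a copy $F'$ of $F$ such that $G-E(F')$ is $k$-connected.
\end{conjecture}

Theorems~\ref{thm:vertex} and~\ref{thm:explicit}(a) confirm Conjecture~\ref{conj} when $k+\Delta\ge m+Cm\log\log m/\log m$ and when $k\ge2m+\Delta-4$. In the remaining range, Theorem~\ref{thm:vertex} and the bound of \cite{LN}, which is the better one for small $k$, leave a gap of at most $\min\{k,\,O(m\log\log m/\log m)\}$. For $(k+1)$-connected graphs the gap is at most one by Theorem~\ref{thm:explicit}(b).

\begin{thebibliography}{99}

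\bibitem{Chu} H. Chu, A sharp extension of Halin's removable-edge theorem to matchings, arXiv:2608.09394, 2026.

\bibitem{CJ} A.D.W. Clay and T. Jord\'an, Removable trees and matchings in $k$-connected and $k$-edge-connected graphs, arXiv:2608.03643, 2026.

\bibitem{GH} R.E. Gomory and T.C. Hu, Multi-terminal network flows, {\it J. Soc. Indust. Appl. Math.} 9 (1961), 551--570.

\bibitem{Has} T. Hasunuma, Connectivity preserving trees in $k$-connected or $k$-edge-connected graphs, {\it J. Graph Theory} 102 (2023), 423--435.

\bibitem{LLH} H. Liu, Q. Liu and Y. Hong, Connectivity keeping trees in 3-connected or 3-edge-connected graphs, {\it Discrete Math.} 346 (2023).

\bibitem{LN} X. Liu and B. Ning, Removable forests in $k$-connected and $k$-edge-connected graphs, arXiv:2611.23647, 2026.

\bibitem{Mad} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, {\it Arch. Math.} 23 (1972), 219--224.

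\bibitem{RS} O. Riordan and A. Scott, A short proof of the Erd\H{o}s--S\'os Conjecture, arXiv:2609.15893, 2026.

\bibitem{Wood} D.R. Wood, The Erd\H{o}s--S\'os Theorem, arXiv:2609.17877, 2026.

\bibitem{YT} Q. Yang and Y. Tian, Connectivity keeping edges of trees in 3-connected or 3-edge-connected graphs, arXiv:2303.03896, 2023.

\end{thebibliography}

\end{document}
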